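\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A doubling argument for colored partition identities]{A doubling argument for the colored partition identities of Sandon and Zanello}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} Primary: 05A17; Secondary: 05A19, 11P83.\\
{\em Key words and phrases.} Colored partition; Partition identity; Functional equation; Involution principle.}

\begin{document}
\begin{abstract}
Sandon and Zanello proved twelve colored partition identities through a long chain of bijections on $12$-tuples of integers. We give a short proof of all twelve, and of the equivalence theorem on which they rest. After one known reflection of $\mathbb Z^4$, eight of the identities, including the hardest, follow from the fact that a power series with $K(q^2)=q^kK(q)$ is a monomial. The other four reduce to Euler's theorem on odd and distinct parts. The proofs are bijective in the same sense as the original ones.
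\end{abstract}

\maketitle

\section{Introduction}

This note concerns the paper \cite{SZ2} of C. Sandon and F. Zanello, which belongs to a line of work on colored partitions due to H. M. Farkas and I. Kra \cite{FK}, S. O. Warnaar \cite{Wa}, B. C. Berndt \cite{Be} and S. Kim \cite{Ki1}. That paper starts from an equivalence, established in \cite{SZ1}, between partition identities and certain equations in partitions and integers, and uses it to prove twelve identities. The hardest of them concerns partitions into an odd number of distinct parts, where each part comes in six colors and no part is divisible by $5$. It says that, for $N\ge4$, there are as many such partitions of $N$ into even parts as of $N-3$ into odd parts. Its proof in \cite{SZ2} takes several pages and depends on three of the other identities.

Later work has been analytic. Berndt and R. R. Zhou \cite{BZ1,BZ2} settled the conjectures of \cite{SZ2} by modular equations and theta function formulas; see also N. D. Baruah and B. Boruah \cite{BB}. Closest to this note are two general theta function identities of Kim (\cite{Ki2}, Theorem 1.3, and \cite{Ki3}, Theorem 2.1, both quoted here from \cite{Ta}), which specialize to the eight identities of Theorem \ref{eight} below. Kim proved them with elliptic functions, and D. Tang \cite{Ta} recently found elementary proofs. Tang evaluates three auxiliary series as infinite products, by applying Warnaar's theta identity in three different bases. For the first of Kim's identities he then uses two further dissections and the Weierstrass relation.

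We show that the identities of \cite{SZ2} need none of these evaluations. It suffices to know that two generating functions are equal, which follows from a reflection of $\mathbb Z^4$ going back to \cite{Ki1}. In eight cases, the difference between the two sides of the identity then reproduces itself when all parts are doubled, and this forces it to be a monomial. That step, Lemma \ref{double}, is to our knowledge new. We prove the equivalence theorem and all twelve identities, in their full ranges, assuming only Euler's theorem on odd and distinct parts. Results of \cite{SZ2} are numbered as in its arXiv version.

\section{Preliminary results}

A \emph{colored set} is a multiset $X$ of nonnegative integers with finite multiplicities, whose copies are regarded as different elements. We write $XY$ for the disjoint union of $X$ and $Y$, and $2X$ for the result of doubling every element of $X$. Let $O_X$ and $E_X$ be the generating functions, by sum of elements, of the finite subsets of $X$ of odd and of even cardinality. Thus
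\begin{equation}\label{basic}
E_X\pm O_X=\prod_{x\in X}(1\pm q^x),\qquad O_{XY}=O_XE_Y+E_XO_Y.
\end{equation}
If $X$ contains $z\ge1$ zeros, then each finite set of positive elements extends in $2^{z-1}$ ways to a subset of either parity, so
\begin{equation}\label{zero}
O_X=E_X=2^{z-1}\prod_{x\in X,\ x>0}(1+q^x).
\end{equation}

Fix a modulus $C\ge1$. For an integer $0\le a\le C$, let $[a]$ be the disjoint union of the progressions $a,a+C,a+2C,\dots$ and $C-a,2C-a,\dots$. Note that $[a]=[C-a]$. We identify a tuple $A=(A_1,\dots,A_t)$ of such integers with the colored set $[A_1]\cdots[A_t]$. An \emph{odd tuple} $(\mu_1,\dots,\mu_t;d_1,\dots,d_t)$ consists of $t$ partitions and $t$ integers with $\sum d_i$ odd, and its \emph{$A$-value} is
$$C\sum_{i=1}^t|\mu_i|+C\sum_{i=1}^t\binom{d_i}{2}+\sum_{i=1}^tA_id_i.$$

For $t=12$, the equivalence of (i) and (ii) below is Theorem 2.1 of \cite{SZ2}. The bijection in the proof is the familiar particle--hole proof of Jacobi's triple product identity, a version of the bijections of E. M. Wright \cite{Wr} and Warnaar \cite{Wa}.

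\begin{theorem}\label{main}
Let $A$ and $B$ be $t$-tuples of integers in $[0,C/2]$, and let $m\ge0$ and $N_0\ge1$ be integers. Let $S$ consist of the positive elements of the colored set $A$. Let $D_S(N)$ count the partitions of $N$ into distinct elements of $S$, the number of parts being odd if $A$ has no zero entry. Put $z_A=\max(1,|\{i:A_i=0\}|)$. Define $T$, $D_T$ and $z_B$ in the same way from $B$, and put $p=z_B-z_A$. The following are equivalent:
\begin{enumerate}
\item[(i)] For all $N\ge N_0$, there are as many odd tuples of $A$-value $N$ as of $B$-value $N-m$;
\item[(ii)] For all $N\ge N_0$, $D_S(N)=2^pD_T(N-m)$;
\item[(iii)] The series $O_A-q^mO_B$ has no term of degree $N_0$ or more.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $O_A=2^{z_A-1}\sum_ND_S(N)q^N$, by definition if $A$ has no zero entry and by (\ref{zero}) otherwise. The same holds for $B$, so (ii) and (iii) are equivalent.

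Now let $0\le a\le C$, and label the elements of $[a]$ by the integers, with $n$ standing for $|a+Cn|$. Given a finite set $I$ of labels, let $g_1>g_2>\cdots$ be the nonnegative integers in $I$ together with the negative integers not in $I$. Let $d$ be the number of nonnegative elements of $I$ minus the number of negative ones, so that $d\equiv|I|\pmod 2$. Then $g_j=d-j$ for large $j$, and the nonzero numbers $g_j-(d-j)$ form a partition $\mu$. Every pair $(\mu,d)$ arises exactly once. If $\mu$ is empty, the subset labeled by $I$ has sum $C\binom d2+ad$, and moving one $g_j$ up by $1$ increases the sum by $C$. In general, therefore, the sum is $C|\mu|+C\binom d2+ad$.

Applying this to each $[A_i]$, we find that, for any $A$ with entries in $[0,C]$,
\begin{equation}\label{tuples}
O_A\ \text{ is the generating function of the odd tuples by $A$-value.}
\end{equation}
Hence (i) and (iii) are equivalent.
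\end{proof}

The next lemma is essentially Kim's bijection \cite{Ki1}, written as in the first step of \cite{SZ2}, Lemma 3.9. Analytically, it is one of Jacobi's relations among products of four theta functions.

\begin{lemma}\label{reflect}
Let $X$ and $Y$ be quadruples of integers in $[0,C]$ such that $\sum X_i=C+2m$ and $Y_i=X_i-m$ for all $i$. Then $O_X=q^mO_Y$.
\end{lemma}

\begin{proof}
Given $d\in\mathbb Z^4$ with sum $2j+1$, put $e_i=d_i-j$. Then $e$ has sum $1-2j$, so $d\mapsto e$ is an involution on the quadruples of odd sum. Moreover,
\begin{align*}
\sum\binom{e_i}2&=\sum\binom{d_i}2-j(2j+1)+4\binom{j+1}2=\sum\binom{d_i}2+j,\\
\sum Y_ie_i&=\sum X_id_i-j(C+2m)-m(1-2j)=\sum X_id_i-Cj-m.
\end{align*}
So the $X$-value of $(\mu_1,\dots,\mu_4;d)$ exceeds the $Y$-value of $(\mu_1,\dots,\mu_4;e)$ by $m$, and we conclude by (\ref{tuples}).
\end{proof}

We now come to the main step.

\begin{lemma}\label{double}
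Let $X$ and $Y$ be colored sets with $O_X=qO_Y$. Suppose that $2(XY)$ equals $Y$ or $X$, and put $k=1$ or $k=2$ accordingly. Then, for some integer $c$,
$$O_{XXX}-q^3O_{YYY}=3cq^k\qquad\text{and}\qquad O_{XXY}-qO_{XYY}=cq^{k-1}.$$
\end{lemma}

\begin{proof}
Put $O=O_X=qO_Y$, $E=E_X$, $F=qE_Y$ and $K=O\cdot(E^2-F^2)$. A subset of a union of three colored sets is odd when it meets one or all three of them in an odd number of elements. Hence
\begin{align*}
O_{XXX}&=O^3+3OE^2, & qO_{XXY}&=O^3+2OEF+OE^2,\\
q^3O_{YYY}&=O^3+3OF^2, & q^2O_{XYY}&=O^3+2OEF+OF^2.
\end{align*}
The two differences in the statement are thus $3K$ and $K/q$, and we must show that $K=cq^k$.

By (\ref{basic}), $qO_{XY}=O\cdot(E+F)$ and $E-F=(E-O)-(F-O)$ give
$$K=qO_{XY}\cdot\Big(\prod_{x\in X}(1-q^x)-q\prod_{y\in Y}(1-q^y)\Big).$$
Replace $q$ by $q^2$. The first factor becomes $q^2O_{2(XY)}$, which is $q^kO$ by hypothesis. Since $1-q^{2x}=(1+q^x)(1-q^x)$, the second becomes
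$$(E+O)(E-O)-(F+O)(F-O)=E^2-F^2.$$
Therefore
$$K(q^2)=q^kK(q).$$
If $K=\sum_nc_nq^{k+n}$, this says that $c_n=0$ for odd $n$ and that $c_{2n}=c_n$ for all $n$. So $c_n=0$ unless $n=0$.
\end{proof}

\section{The colored partition identities}

We use exponents for repeated entries, so that $0^21^3$ stands for $(0,0,1,1,1)$. The order of the entries does not affect the colored set.

\begin{lemma}\label{rows}
Each row of the following table satisfies the hypotheses of Lemma \ref{double}.
\begin{center}
\upshape\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|l}
$C$&$X$&$Y$&$k$&elements of $XY$\\\hline
$2$&$1^4$&$0^4$&$1$&$4$ zeros; the positive integers $8$ times\\
$6$&$1^23^2$&$0^22^2$&$1$&$2$ zeros; the positive integers twice; the positive multiples of $3$ twice more\\
$6$&$2^4$&$1^4$&$2$&the positive integers not divisible by $3$, $4$ times\\
$10$&$2^24^2$&$1^23^2$&$2$&the positive integers not divisible by $5$, twice
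\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
In each row $\sum X_i=C+2$ and $Y_i=X_i-1$, so $O_X=qO_Y$ by Lemma \ref{reflect}. By the last column, $n$ and $2n$ always have the same multiplicity in $XY$. Hence $2(XY)$ consists of the even elements of $XY$. These form $Y$ in the first two rows and $X$ in the last two.
\end{proof}

\begin{theorem}\label{eight}
In the notation of Theorem \ref{main}, $D_S(N)=2^pD_T(N-m)$ for all $N\ge N_0$ in each of the following cases.
\begin{center}
\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c|c|c|c}
In \cite{SZ2}&$C$&$A$&$B$&$m$&$2^p$&$N_0$\\\hline
Theorem 3.2&$2$&$1^{12}$&$0^{12}$&$3$&$2048$&$3$\\
Theorem 3.4&$2$&$0^41^8$&$0^81^4$&$1$&$16$&$1$\\\hline
Theorem 3.8&$6$&$1^63^6$&$0^62^6$&$3$&$32$&$3$\\
Theorem 3.17&$6$&$0^21^42^23^4$&$0^41^22^43^2$&$1$&$4$&$1$\\\hline
Theorem 3.6&$6$&$2^{12}$&$1^{12}$&$3$&$1$&$4$\\
Theorem 3.19&$6$&$1^42^8$&$1^82^4$&$1$&$1$&$2$\\\hline
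Theorem 3.21&$10$&$2^64^6$&$1^63^6$&$3$&$1$&$4$\\
Theorem 3.23&$10$&$1^22^43^24^4$&$1^42^23^44^2$&$1$&$1$&$2$
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
The four pairs of lines correspond, in order, to the rows of Lemma \ref{rows}. The first line of a pair has $A=XXX$, $B=YYY$ and $N_0=k+2$. The second has $A=XXY$, $B=XYY$ and $N_0=k$. In both cases Lemma \ref{double} gives condition (iii) of Theorem \ref{main}.
\end{proof}

The remaining identities have modulus $4$.

\begin{lemma}\label{mod4}
For $C=4$, we have
$$O_{1^82^4}-q^2O_{0^41^8}=8q,\qquad O_{0^31^42^5}-qO_{0^51^42^3}=4,\qquad O_{0^21^82^2}-qO_{0^51^42^3}=2.$$
\end{lemma}

\begin{proof}
Suppose that $O_X=q^mO_Y$ and that $Y$ contains a zero. Then $q^mE_Y=O_X$ by (\ref{zero}). So, by (\ref{basic}), every colored set $Z$ satisfies
\begin{equation}\label{swap}
O_{XZ}-q^mO_{YZ}=(E_X-O_X)\,O_Z=O_Z\prod_{x\in X}(1-q^x).
\end{equation}
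Put
$$P=\prod_{n\ge1}(1+q^{2n-1}),\qquad M=\prod_{n\ge1}(1-q^{2n-1}),\qquad U=\prod_{n\ge1}(1+q^{2n}).$$
Euler's theorem says that $PU=1/M$, that is, $PMU=1$. Note also that $\prod_{n\ge1}(1-q^{4n-2})=PM$. We apply (\ref{swap}) three times, Lemma \ref{reflect} supplying the hypothesis:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c|c}
$X$&$Y$&$m$&$Z$&$\prod_{x\in X}(1-q^x)$&$O_Z$\\\hline
$(2,2,2,2)$&$(0,0,0,0)$&$2$&$1^8$&$(PM)^8$&$8qU^8$\\
$(1,1,2,2)$&$(0,0,1,1)$&$1$&$0^31^22^3$&$M^2(PM)^4$&$4P^2U^6$\\
$(1,1,1,3)$&$(0,0,0,2)$&$1$&$0^21^42^2$&$M^4$&$2P^4U^4$
\end{tabular}
\end{center}
The last two values of $O_Z$ come from (\ref{zero}). For the first, $Z$ is eight copies of the odd positive integers, which is the set $1^4$ for the modulus $2$. Lemma \ref{reflect} and (\ref{zero}), for that modulus, give $O_Z=qO_{0^4}=8qU^8$.

Since $[3]=[1]$, the left-hand sides of (\ref{swap}) are those in the statement. The right-hand sides are $8q(PMU)^8$, $4(PMU)^6$ and $2(PMU)^4$.
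\end{proof}

\begin{theorem}\label{four}
In the notation of Theorem \ref{main}, $D_S(N)=2^pD_T(N-m)$ for all $N\ge N_0$ in each of the following cases.
\begin{center}
\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c|c|c|c}
In \cite{SZ2}&$C$&$A$&$B$&$m$&$2^p$&$N_0$\\\hline
Theorem 3.10&$4$&$1^82^4$&$0^41^8$&$2$&$8$&$2$\\
Theorem 3.12&$4$&$0^31^42^5$&$0^51^42^3$&$1$&$4$&$1$\\
Theorem 3.14&$4$&$0^21^82^2$&$0^51^42^3$&$1$&$8$&$1$\\
Theorem 3.15&$4$&$0^21^82^2$&$0^31^42^5$&$0$&$2$&$1$
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
Lemma \ref{mod4} gives condition (iii) of Theorem \ref{main} for the first three lines. For the fourth, subtract its second equation from its third.
\end{proof}

All twelve identities are now proved. We end with three remarks.

\begin{remark}
The proofs in \cite{SZ1,SZ2} yield bijections for condition (i) through the involution principle of A. M. Garsia and S. C. Milne \cite{GM}. So do ours, as we now explain in the language of signed sets (cf.\ \cite{FiKo}).

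Read $O_X$ and $E_X$ as sets of subsets, weighted by their sums. Read sums and products as disjoint unions and Cartesian products, and a minus sign as a reversal of signs. A \emph{matching} of two signed sets $\mathcal F$ and $\mathcal G$ is a weight-preserving bijection $\mathcal F^+\sqcup\mathcal G^-\to\mathcal G^+\sqcup\mathcal F^-$. Matchings are preserved by these operations, and by shifting or doubling weights. They also compose: apply the two bijections alternately until the path leaves the middle set, which has finitely many elements of each weight.

Besides expanding products and canceling equal terms, we used only the following facts, each of which is given by a matching.
\begin{enumerate}
\item[(a)] Equations (\ref{zero}) and (\ref{tuples}) and Lemma \ref{reflect} were proved bijectively.
\item[(b)] For $\prod(1+q^x)\prod(1-q^x)=\prod(1-q^{2x})$, order the colored set. Given two different subsets, transfer the first element that lies in exactly one of them to the other.
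\item[(c)] For $PU\cdot M=1$, pass from distinct parts to odd parts by Glaisher's bijection. Then cancel against $M$ by removing the smallest part present from the signed factor if it occurs there, adding it to the other factor, and doing the reverse if it does not.
\end{enumerate}
In particular, the proof of Lemma \ref{double} matches the part of $K$ of weight $k+n$ with that of weight $k+n/2$ when $n$ is even, and with the empty set when $n$ is odd. For $n\neq0$, finitely many steps lead to the empty set. Thus, in all twelve cases, the part of $O_A-q^mO_B$ of any weight $N\ge N_0$ is matched with the empty set. Such a matching is a bijection between the two sets of tuples in (i).
\end{remark}

\begin{remark}
The proof of Lemma \ref{rows} applies unchanged to two more rows:
\begin{align*}
&C=14,\quad X=(1,3,5,7),\quad Y=(0,2,4,6),\quad k=1;\\
&C=18,\quad X=(2,4,6,8),\quad Y=(1,3,5,7),\quad k=2.
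\end{align*}
In the first, $XY$ consists of one zero, the positive integers, and a second copy of the positive multiples of $7$. In the second, it consists of the positive integers not divisible by $9$. This gives bijective proofs of Conjectures 3.26, 3.51, 3.28 and 3.30 of \cite{SZ2}, which were known analytically \cite{BZ1,BZ2}. We make no claim about the other conjectures.
\end{remark}

\begin{remark}
The link between the two equations of Lemma \ref{double} was found, by a different argument, in \cite{SZ2}, Lemma 2.5. Up to constant factors, our $O$, $E+F$ and $E-F$ are the three series that Tang evaluates in \cite{Ta}, Section 2.1. The expansions that open the proof of Lemma \ref{double}, as well as (\ref{swap}), have counterparts there and in his Section 3.2. What we add is the relation $K(q^2)=q^kK(q)$, which makes it unnecessary to know any of the three series. Showing that a series is constant from its invariance under $q\mapsto q^2$ or $q\mapsto q^4$ is itself an old device, familiar from proofs of Euler's theorem and of the triple product identity.
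\end{remark}

\begin{thebibliography}{99}
\bibitem{BB} N. D. Baruah and B. Boruah: \emph{Colored partition identities conjectured by Sandon and Zanello}, Ramanujan J. \textbf{37} (2015), 479--533.
\bibitem{Be} B. C. Berndt: \emph{Partition-theoretic interpretations of certain modular equations of Schr\"oter, Russell, and Ramanujan}, Ann. Comb. \textbf{11} (2007), 115--125.
\bibitem{BZ1} B. C. Berndt and R. R. Zhou: \emph{Identities for partitions with distinct colors}, Ann. Comb. \textbf{19} (2015), 397--420.
\bibitem{BZ2} B. C. Berndt and R. R. Zhou: \emph{Proofs of conjectures of Sandon and Zanello on colored partition identities}, J. Korean Math. Soc. \textbf{51} (2014), 987--1028.
\bibitem{FK} H. M. Farkas and I. Kra: \emph{Partitions and theta constant identities}, Contemp. Math. \textbf{251} (2000), 197--203.
\bibitem{FiKo} I. Fischer and M. Konvalinka: \emph{A bijective proof of the ASM theorem, Part I: the operator formula}, Electron. J. Combin. \textbf{27} (2020), no. 3.
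\bibitem{GM} A. M. Garsia and S. C. Milne: \emph{A Rogers-Ramanujan bijection}, J. Combin. Theory Ser. A \textbf{31} (1981), 289--339.
\bibitem{Ki1} S. Kim: \emph{Bijective proofs of partition identities arising from modular equations}, J. Combin. Theory Ser. A \textbf{116} (2009), 699--712.
\bibitem{Ki2} S. Kim: \emph{A generalization of the modular equations of higher degrees}, J. Combin. Theory Ser. A \textbf{180} (2021), 105420.
\bibitem{Ki3} S. Kim: \emph{General theta function identities} (2026), as cited in \cite{Ta}.
\bibitem{SZ1} C. Sandon and F. Zanello: \emph{Warnaar's bijection and colored partition identities, I}, J. Combin. Theory Ser. A \textbf{120} (2013), 28--38.
\bibitem{SZ2} C. Sandon and F. Zanello: \emph{Warnaar's bijection and colored partition identities, II}, Ramanujan J. \textbf{33} (2014); arXiv:1202.0907.
\bibitem{Ta} D. Tang: \emph{An elementary approach to Sun Kim's general theta function identities}, arXiv:2609.09751.
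\bibitem{Wa} S. O. Warnaar: \emph{A generalization of the Farkas and Kra partition theorem for modulus 7}, J. Combin. Theory Ser. A \textbf{110} (2005), 43--52.
\bibitem{Wr} E. M. Wright: \emph{An enumerative proof of an identity of Jacobi}, J. London Math. Soc. \textbf{40} (1965), 55--57.
\end{thebibliography}

\end{document}
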